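\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{state}{Theorem}
\theoremstyle{remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\l{\lambda}
\def\e{\varepsilon}
\def\th{\theta}
\def\om{\omega}
\def\A{\mathcal A}
\DeclareMathOperator{\hght}{ht}

\begin{document}
\title{Fourier coefficients of small weights by wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $R$ be a finite irreducible root system. We call the elements of its root lattice weights, and we study the Fourier coefficients of the degenerate Cherednik kernel
$$
C(t)=\prod_{\a\in R^+}\frac{1-e^\a}{1-te^\a}=\sum_\l c_\l(t)e^\l .
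$$
A weight is small if the convex hull of its Weyl group orbit does not contain $2\th_s$, where $\th_s$ is the dominant short root. The coefficients $c_\l(t)$ were computed for roots by Bazlov \cite{bazlov} and Ion \cite{ion0}, for sums of two orthogonal short roots in \cite{ion0}, and for all small weights by Ion in \cite{ion1} (type $A$) and \cite{ion2} (the other types). We give a short, self-contained proof of the main result of the last paper, \cite[Theorem 3]{ion2}.

\begin{convention}
As in \cite{ion2}, the root system is not of type $A$. Type $G_2$ is allowed. We put $u=t^{-1}$ and
$$
\<a_1,\dots,a_r\>:=\prod_{i=1}^r\bigl(1-u^{\max\{a_i,0\}}\bigr).
$$
\end{convention}

Table \ref{table} lists the non-zero small weights up to automorphisms of $R$. With each it gives the symbol assigned in \cite{ion2}, which we use only as a name, and an expression that records the cut-off data of \cite{ion2}. The weights above the middle line are called normal. A root is $\l$-relevant if it occurs in an expression of $\l$ as a sum of as few roots as possible. The total defect $\mathcal D^-_\l$ is the sum of $(\l,\b^\vee)-1$ over the negative $\l$-relevant roots $\b$.

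\begin{table}[ht]
\small
$$
\begin{array}{llll}
R&\text{weight}&\text{symbol}&\text{cut-off expression}\\ \hline
\text{any}&\text{a root}&[1]&\<1\>\\
B_n,C_n,D_n&(1^{2N})&[1^N]&\<2N-1,\dots,3,1\>\\
B_n&(1^{2N-1})&[1^N]&\<2N-1,\dots,3,1\>\\
C_n&(2,1^{2N-2})&[1^N]&\<2N-1,\dots,3,1\>\\
D_n&(2)&[1,1]&\<n-1,1\>\\
F_4&\om_3&[1^2]&\<5,1\>\\
E_6;\ E_7;\ E_8&\om_1+\om_6;\ \om_6;\ \om_1&[1^2]&\<4,1\>;\ \<5,1\>;\ \<7,1\>\\
E_7&2\om_7&[1^3]&\<9,5,1\>\\ \hline
D_n&(2,1^{2N-2}),\ N\ge2&[2,1^{N-2}]&\<2N-1,\dots,3,1\>-u^{n-1}\<1\>\<2N-3,\dots,3,1\>\\
E_6&\om_4&[2]&\<4,1\>-u^5\<2,1\>\\
E_7&\om_3&[2]&\<5,1\>-u^7\<3,1\>\\
E_8&\om_7&[2]&\<7,1\>-u^{11}\<5,1\>\\
E_6&\om_1+\om_3&[2,1]&\<7,4,1\>-u^5\<2,4,1\>\\
E_7&\om_2+\om_7&[2,1]&\<12,5,1\>-u^9\<3,5,1\>-u^7\<3,5,1\>\\
E_8&\om_2&[2,1]&\<18,7,1\>-u^{13}\<5,7,1\>-u^{11}\<5,7,1\>\\
E_6&3\om_1&[2^2]&\<8,7,4,1\>-u^{10}\<2,4,3,1\>-u^5\<2,5,4,1\>
\end{array}
$$
\caption{Small weights. Zero coordinates are omitted.}\label{table}
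\end{table}

\begin{state}[Ion]\label{main}
Let $\l\neq0$ be a small weight. Then $t^{-\hght(\l)}c_\l(t)$ is obtained from the cut-off expression of $\l$ by subtracting non-negative integers, the defects, from the entries of the brackets and from the exponents of $u$. The defects are given explicitly in Sections \ref{fourier} and \ref{defects}. If $\l$ is normal and $c_\l(t)\neq0$, their sum is $\mathcal D^-_\l$.
\end{state}

The negatives of the resulting integers form the vector, $4$-tuple or $7$-tuple $\boldsymbol\aleph_\l$ of \cite{ion2}, so Theorem \ref{main} is the formula $c_\l(t)=t^{\hght(\l)}(1-t^{\boldsymbol\aleph_\l})$. The formula for generalized exponents \cite[Theorem 4]{ion2} follows from it by summing over the weights of a representation. As Ion points out, the defects of a non-normal weight are not unique. Ours reproduce his formulas for the classical root systems and for $[2^2]$. For $[2]$ and $[2,1]$ in type $E$ they come from a different rule and need not be the tuples listed in \cite[Appendix B]{ion2}.

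The proof in \cite{ion2} begins with a structure theory of minimal expressions. Candidate formulas are then tabulated, one orbit of a classical parabolic subgroup at a time, and checked against a linear system up to the action of auxiliary symmetry groups. We instead fix the weight and move the Weyl chamber. After normalization the coefficient changes only across a few walls, and we are free to choose a path along which the changes are easy to compute. This also gives a single formula for the hardest case, that of the weights with symbol $[2,1]$ in type $E$. In it, the word of a list of numbers is the sequence of their signs in order of decreasing absolute value, and $P$ and $\Psi$ are the elementary functions of words defined in \eqref{P} and \eqref{Psi}.

\begin{state}\label{eight}
Let $\l$ be in the orbit of $\om_2$ in $E_8$, and let $\g_1,\dots,\g_8$ be the roots with $(\l,\g_i)=3$. Put $S=\frac12\hght(\l)$ and $x_i=S-\hght(\g_i)$. Let $w$ be the word of $x_1,\dots,x_8$, let $v$ be the word of those $x_i$ with $|x_i|<S$, and let $b$ be the number of negative $\g_i$. Then
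$$
t^{-\hght(\l)}c_\l(t)=(1-u)\Psi(v)+u^{8-2b}P(w).
$$
\end{state}

The recursion behind our wall-crossing rule is the one used in \cite{ion0,ion1,ion2}, and our derivation of it follows an idea of Viswanath \cite{viswanath}. The list of small weights is well known; see \cite{AH,ion2}. Products of the form $P$ occur in Ion's formulas, and also in the enumeration of perfect matchings and of alternating matrices on Ferrers boards \cite{HR,CGR}; see \cite{GX} for related counts of orthogonal roots. Theorem \ref{eight} was suggested by the geometric reading of the Gindikin--Karpelevich formula (see \cite{BFK}), which led us to think of its left-hand side as the probability that a perturbed Pfaffian over a finite field is non-zero. That interpretation is neither proved nor used here.

\section{Preliminaries}\label{prelim}

\subsection{Small weights}
Fundamental weights are numbered as in \cite{bourbaki}. The norm of $\l$ is $(\l,\l)$, and roots of simply laced systems have norm $2$.

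\begin{Lm}\label{small}
A weight $\l$ is small if and only if $(\l,\b^\vee)\le3$ for all roots $\b$.
\end{Lm}
\begin{proof}
We may assume that $\l$ is dominant. The largest of these numbers is then $k=(\l,\th_s^\vee)$. If $k\le3$, the function $(\cdot,\th_s^\vee)$ separates $2\th_s$ from the orbit of $\l$. Conversely, outside type $A$ the root $\th_s$ is orthogonal to all simple roots but one, so the average of $\l$ over the stabilizer of $\th_s$ is $\frac k2\th_s$. The average over the whole Weyl group is $0$. Hence $2\th_s$ is in the convex hull of the orbit if $k\ge4$.
\end{proof}

The list in Table \ref{table} can now be read off. For dominant $\l$ the condition is $2\l_1\le3$ in type $B$ and $\l_1+\l_2\le3$ in types $C$ and $D$. For $\l=\sum a_i\om_i$ in types $E_6$, $E_7$, $E_8$, $F_4$, $G_2$ it is $\sum m_ia_i\le3$, where $(m_i)$ is
$$
(1,2,2,3,2,1),\quad(2,2,3,4,3,2,1),\quad(2,3,4,6,5,4,3,2),\quad(2,4,3,2),\quad(2,3).
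$$
To lie in the root lattice, $\l$ must satisfy $3\mid a_1-a_3+a_5-a_6$ in $E_6$ and $2\mid a_2+a_5+a_7$ in $E_7$.

For $\l$ small let $\A(\l)$ be the set of roots $\b$ with $(\l,\b^\vee)\in\{2,3\}$. For such $\b$ the weight $\l-\b$ lies between $\l$ and $s_\b\l$, so it is small. All $\l$-relevant roots belong to $\A(\l)$, because two roots with negative scalar product add up to a root or to zero.

\subsection{Wall-crossing}
A regular vector $\xi$ determines a positive system. We call $(\a,\xi)$ the value of the root $\a$. Let
$$
f(\l,\xi):=u^{\hght(\l)}c_\l(t),
$$
where both $C(t)$ and the height are formed with this positive system. The function $f$ is unchanged when an automorphism of $R$ is applied to both arguments, so it is enough to compute it for one weight from each orbit and for all $\xi$. Clearly $f(0,\xi)=1$, and $f(\l,\xi)=0$ if $\l\neq0$ and $(\l,\xi)\le0$.

Let $R'$ be an irreducible component of the system of roots orthogonal to a vector $\zeta$, and let $\l$ be a weight of $R'$. For large $M$ the simple roots of $R'$ are among those determined by $\xi+M\zeta$. Therefore
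\begin{equation}\label{restrict}
f_{R'}(\l,\xi)=f(\l,\xi+M\zeta),\qquad M\gg0 .
\end{equation}

The walls of a small weight $\l$ are the hyperplanes $\b^\perp$ with $\b\in\A(\l)$.

\begin{Prop}\label{wall}
Let $\l$ be small. Then $f(\l,\cdot)$ extends to a locally constant function on the complement of the walls of $\l$. Let $\xi$ be a generic point of the wall $\b^\perp$, let $k=(\l,\b^\vee)$, and let $f^+$ and $f^-$ be the values of $f(\l,\cdot)$ next to $\xi$ on the sides where $\b$ is positive and negative. Then
\begin{equation}\label{rule}
f^+=u^{k-1}f^-+(1-u^{k-1})f(\l-\b,\xi).
\end{equation}
\end{Prop}
\begin{proof}
Fix a chamber, write $f_\mu$ for the value of $f(\mu,\cdot)$ on it, and let $\b$ be one of its simple roots. The value of $f(\l,\cdot)$ on the adjacent chamber across $\b^\perp$ is $f_{s_\b\l}$. By symmetry we may assume that $k=(\l,\b^\vee)\ge0$, and for $k=0$ nothing changes.

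Write $(1-te^\b)C(t)=(1-e^\b)\sum a_\mu e^\mu$. Since $s_\b$ permutes the positive roots other than $\b$, we have $a_{s_\b\mu}=a_\mu$. Comparing coefficients gives $t^{\hght(\mu)}(f_\mu-f_{\mu-\b})=a_\mu-a_{\mu-\b}$. Sum this over $\mu=\l-j\b$ with $0\le j<k$. The right-hand sides add up to $a_\l-a_{s_\b\l}=0$, so
$$
\sum_{j=0}^{k-1}u^j\,(f_{\l-j\b}-f_{\l-(j+1)\b})=0 .
$$
For $k=1$ this says $f_\l=f_{s_\b\l}$, which proves the first claim. For $k=2$ it is \eqref{rule}. For $k=3$ the middle term vanishes by the case $k=1$, applied to $\l-\b$, and we obtain \eqref{rule} again. Note that $\b^\perp$ is not a wall of $\l-\b$.
\end{proof}

Suppose that, on an open convex set, a function $g$ changes only across the walls of $\l$ and obeys \eqref{rule}, with $g^\pm$ in place of $f^\pm$. Then $f-g$ is multiplied by a power of $u$ at each crossing. Hence \emph{$f=g$ on the whole set as soon as this holds at one point}. We will use this repeatedly. Points and paths are tacitly generic, so that root hyperplanes are crossed one at a time.

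\section{Words}\label{words}

\subsection{Paths}
A word is a finite sequence of letters $+$ and $-$. We regard it as a path that starts at height $0$, with steps $+1$ and $-1$. The level of a letter is the larger of the heights at the two ends of its step. A word is a ballot word if its path never goes below $0$.

Let $x=(x_1,\dots,x_L)$ satisfy $x_i+x_j\neq0$ for $i\ne j$. Its word lists the signs of the coordinates in order of decreasing absolute value. Our functions of words will not depend on the last letter, so a zero coordinate may be given either sign. Apart from the last letter, the word changes only across a hyperplane $x_i+x_j=0$, where two adjacent letters $+-$ on the positive side become $-+$. If $r_1\ge\dots\ge r_L$ are the absolute values, $r_{L+1}=0$, and $h_p$ is the height after $p$ letters, then
\begin{equation}\label{abel}
x_1+\dots+x_L=\sum_{p=1}^Lh_p\,(r_p-r_{p+1}).
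\end{equation}

\subsection{The product $P$}
Let $w$ be a word of length $2N$. Let $d_j$ be the number of letters that follow its $j$-th minus sign, and $d_j=0$ if there is no such sign. Define
\begin{equation}\label{P}
P(w):=\<2N-1-d_1,\ 2N-3-d_2,\ \dots,\ 1-d_N\>.
\end{equation}
We write $P(x)$ if $w$ is the word of $x$. When $x$ is arranged in increasing order, $d_j$ is the number of $l>j$ with $x_j+x_l<0$. In particular, if $P(x)\neq0$ then $d_N=0$, and $d_1+\dots+d_N$ is the number of pairs of coordinates with negative sum.

The $j$-th minus sign has level $2N+1-2j-d_j$. Hence $P(w)=0$ unless $w$ is a ballot word. For a ballot word of final height $h$, the entries of \eqref{P} are the levels of the minus signs together with $1,3,\dots,h-1$.

\begin{Lm}\label{Plemma}
We have
\begin{enumerate}
\item[(a)] $P(v_1{+}{-}v_2)=uP(v_1{-}{+}v_2)+(1-u)P(v_1v_2)$;
\item[(b)] $P(w{+}{+})-P(w{-}{-})=u^h(1-u)P(w)$, where $h$ is the final height of $w$.
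\end{enumerate}
\end{Lm}
\begin{proof}
If $v_1$ ends at height $h$, the description by levels gives
$$
P(v_1{+}{-}v_2)=(1-u^{h+1})P(v_1v_2),\qquad P(v_1{-}{+}v_2)=(1-u^{h})P(v_1v_2).
$$
This implies (a). For (b) take $v_2$ empty and change the last letters.
\end{proof}

\subsection{The sum $\Psi$}
Let $v$ be a word of length $|v|$ with $k$ plus signs, the $i$-th of which is followed by $n_i$ letters. Put $\tau_i=n_i+2(i-1)$ and
\begin{equation}\label{Psi}
G(v):=u^{2k}+(1-u^2)\sum_{i=1}^ku^{\tau_i},\qquad \Psi(v):=1-G(v).
\end{equation}

\begin{Lm}\label{Psilemma}
We have
\begin{enumerate}
\item[(a)] $\Psi({-}v)=\Psi(v)$ and $\Psi({+}v)=u^2\Psi(v)+\<2,|v|\>$;
\item[(b)] $G(v_1{+}{-}v_2)=uG(v_1{-}{+}v_2)+(1-u)u^2G(v_1v_2)$.
\end{enumerate}
\end{Lm}
\begin{proof}
Part (a) is immediate from the definition. In (b), the displayed plus sign has $\tau$ larger by one in the first word than in the second. Every other plus sign has the same $\tau$ in these two words and $\tau$ smaller by two in the third. The third word also has $2k$ smaller by two.
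\end{proof}

By (a) and induction, $\Psi$ does not depend on the last letter, and $\Psi({+}^r)=\<r,r-1\>$.

\section{Fourier coefficients}\label{fourier}

\subsection{Roots and sums of two roots}
Let $\l$ have norm $4$ in a simply laced system, or let $\l=(1,1,1,0)$ in $F_4$, which is conjugate to $\om_3$. Then $\A(\l)$ splits into pairs $\{\b,\l-\b\}$, and $k=(\l,\b^\vee)$ is the same for the two roots of a pair. In the simply laced case $k=2$, the roots of a pair are orthogonal, and there are $n-1$, $4$, $5$, $7$ pairs for $2\e_1$ in $D_n$ and for $E_6$, $E_7$, $E_8$. In $F_4$ there are three pairs $\{\e_i,\l-\e_i\}$ with $k=2$, and the pair $\frac12(1,1,1,\pm1)$ with $k=3$.

\begin{Prop}\label{two}
\begin{enumerate}
\item[(a)] If $\l$ is a positive root then $f(\l,\xi)=1-u$.
\item[(b)] For the weights just described, $f(\l,\xi)=\<a,1\>$, where $a$ is the sum of $k-1$ over the pairs of positive roots, that is, the pairs with $0<(\b,\xi)<(\l,\xi)$.
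\end{enumerate}
\end{Prop}
\begin{proof}
In both parts we work in the half-space $(\l,\xi)>0$.

(a) Next to the wall $\l^\perp$ the claim is \eqref{rule} with $f^-=0$. A short root has no other walls. If $\l$ is long and $\b^\perp$ is another wall, then $\l-\b$ is a short root that is positive on this wall, so the constant $1-u$ obeys \eqref{rule}.

(b) On the wall $\b^\perp$ we have $f(\l-\b,\xi)=1-u$, and $a$ is larger by $k-1$ on the positive side. So $\<a,1\>$ obeys \eqref{rule}. Both sides vanish near a generic point of $\l^\perp$, and also when $(\l,\xi)<0$.
\end{proof}

\subsection{Classical root systems}
Write $\xi=(x_1,\dots,x_n)$. All signed permutations are automorphisms of $R$.

\begin{Prop}\label{classical}
We have $f(\l,\xi)=P(x)$ in the following cases:
$$
\begin{array}{lll}
B_n,C_n,D_n:&\l=(1^{2N}),&x=(x_1,\dots,x_{2N});\\
B_n:&\l=(1^{2N-1}),&x=(x_1,\dots,x_{2N-1},0);\\
C_n:&\l=(2,1^{2N-2}),&x=(x_1,x_1,x_2,\dots,x_{2N-1}).
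\end{array}
$$
\end{Prop}
\begin{proof}
We use induction on the norm of $\l$. The sum of any two entries of $x$ is the value of a root $\b\in\A(\l)$, and deleting these entries gives the list for $\l-\b$. The root $\b$ arises from exactly $k-1$ pairs of entries, where $k=(\l,\b^\vee)$. Applying Lemma \ref{Plemma}(a) $k-1$ times shows that $P(x)$ obeys \eqref{rule} at $\b^\perp$.

The only other roots in $\A(\l)$ are the $\e_i$, $i\le 2N$, for $(1^{2N})$ in type $B$, and the $\e_1\pm\e_l$, $l\ge2N$, in the last case. Across their walls $P(x)$ does not change, and on such a wall the list for $\l-\b$ is again $x$, up to order. So \eqref{rule} holds there too. Finally, both sides vanish when all the $x_i$ are negative.
\end{proof}

\begin{Prop}\label{typeD}
Let $\l=(2,1^{2N-2})$ in $D_n$, with $N\ge1$. Put $x^\flat=(x_2,\dots,x_{2N-1})$ and $x^\sharp=(x_1,x_1,x^\flat)$. Let $\partial$ be $0$ if $x_1>0$ and $1$ if $x_1<0$. Let $\tilde d$ be the number of negative roots $\e_1\pm\e_l$ with $l\ge2N$, plus twice the number of negative roots $\e_1+\e_j$ with $1<j<2N$. Then
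$$
f(\l,\xi)=P(x^\sharp)-u^{n-1-\tilde d}\<1-\partial\>P(x^\flat).
$$
\end{Prop}
\begin{proof}
We use induction on $N$. At the walls of $\e_1+\e_j$ and $\e_1\pm\e_l$, the first term obeys \eqref{rule} as in type $C$, and the second term is multiplied by $u^{k-1}$ on passing to the positive side. At the wall of $\b=\e_i+\e_j$, $1<i<j<2N$, the number $\tilde d$ does not change and is the same for $\l$ and $\l-\b$. So \eqref{rule} follows from Lemma \ref{Plemma}(a), applied to both terms.

These are all the walls, but we must also check that the formula does not jump at $x_1=0$. There $n-1-\tilde d$ is the final height of the word of $x^\flat$, so this is Lemma \ref{Plemma}(b). Both sides vanish when all the $x_i$ are negative.
\end{proof}

\subsection{Root systems of type $E$}\label{typeE}
We realize $E_8$ as the set of vectors $\pm\e_i\pm\e_j$ and $\frac12(\pm1,\dots,\pm1)$, the latter with an \emph{odd} number of minus signs. By Lemma \ref{small} and the Cauchy--Schwarz inequality, every weight of norm at most $8$, other than twice a root, is small. By Table \ref{table} these weights form a single orbit for each of the norms $4$, $6$, $8$. We may therefore take $(1^6,0,0)$ and $(1^8)$ as representatives for the norms $6$ and $8$.

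The weights with symbols $[2]$ and $[1^3]$ in $E_6$ and $E_7$ have norm $6$, and those with symbol $[2,1]$ have norm $8$. We compute their coefficients inside $E_8$ by \eqref{restrict}. For $E_7$ we take $\zeta=\th$, a root orthogonal to $E_7$. For $E_6$ we take $\zeta=\th+\th'$, where $\th$ and $\th'$ are roots orthogonal to $E_6$ with $(\th,\th')=1$. In both cases we may assume that $\th$ is the root of largest value at $\xi+M\zeta$.

\subsection{Weights of norm six}
Let $\l=(1^6,0,0)$ in $E_8$. Write $\xi=(x_1,\dots,x_6,y+z,y-z)$ and $S=\frac12(x_1+\dots+x_6)$. The roots of $\A(\l)$ have the values
$$
x_i+x_j\quad\text{and}\quad S-x_i\pm y\quad(k=2),\qquad\qquad S\pm z\quad(k=3).
$$
The roots orthogonal to $\l$ are $\pm(\e_7-\e_8)$ and a system of type $E_6$ that contains $\e_7+\e_8$. Acting by their reflections, we arrange that $z>0$, that $\e_7+\e_8$ has the largest value in this $E_6$, and that $x_1<\dots<x_6$. Comparing $\e_7+\e_8$ with $\frac12(-1,-1,-1,1,1,1,1,1)$ gives
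\begin{equation}\label{normalize}
S-y<x_1+x_2+x_3,\qquad\text{equivalently}\qquad S+y>x_4+x_5+x_6 .
\end{equation}

\begin{Prop}\label{six}
Let $d_1,d_2,d_3$ be the numbers attached to the word of $x_1,\dots,x_6$, let $m$ be the number of $i$ with $S-x_i>y$, and let
$$
K=\<5-d_1,\ 3-d_2+m,\ 1-d_3\>.
$$
Then $f(\l,\xi)=K$ if $z>S$, and $f(\l,\xi)=u^2K+\<2,1\>$ if $z<S$. If $x_4+x_5<0$, then $K=0$ and these formulas hold without any assumption on $y$.
\end{Prop}
\begin{proof}
Let $z$ increase. If $S<0$ then $f=0$ throughout. If $S>0$, the only wall we can meet is $z=S$, and there $\l-\b$ is a positive root. By \eqref{rule} it is therefore enough to prove that $f=K$ when $z>|S|$.

Now let $y$ increase. When $y$ and $z$ are large, $f=P(x_1,\dots,x_6)$ by \eqref{restrict} and Proposition \ref{classical} for $D_6$. The walls met on the way have the form $S-x_i\pm y=0$. On such a wall $\mu=\l-\b$ has norm $4$ and $(\mu,\xi)=2S$. The five roots $\e_i+\e_j$ and the two roots with values $S\pm z$ belong to $\A(\mu)$. No two of them are orthogonal, so they represent its seven pairs. Since $z>|S|$, Proposition \ref{two} gives
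$$
f(\mu,\xi)=\<a_i,1\>,\qquad a_i=\#\{j\neq i: 0<x_i+x_j<2S\}.
$$
The inequality $x_i+x_j<2S$ says that the other four coordinates have positive sum.

If $x_4+x_5<0$, then $d_3>0$, so $P=K=0$. Moreover, every pair with positive sum contains $x_6$, and the other four coordinates then have negative sum. So all $a_i$ vanish and $f=0$.

If $x_4+x_5>0$, then $S+y>x_6$ by \eqref{normalize}, so the walls met are $y=S-x_i$ for $i\le m$. For $m=0$ we are done. Otherwise \eqref{normalize} gives $x_i<x_1+x_2+x_3$ for all $i\le m$. Taking $i=1$ gives $x_2+x_3>0$, whence $d_2=d_3=0$ and $a_1=5-d_1$. If $m\ge2$ then $x_1+x_3>0$, so any four coordinates have positive sum and $a_2=5-d_1$. If $m\ge3$ then $x_1+x_2>0$, and every $a_i$ equals $5=5-d_1$. Thus $f(\mu,\xi)=\<5-d_1,1\>$ on all $m$ walls. Going back from $P=\<5-d_1,3,1\>$, each crossing raises the middle entry by one.
\end{proof}

\subsection{Proof of Theorem \ref{eight}}
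Let $\l=(1^8)$, $\xi=(x_1,\dots,x_8)$ and $S=\frac12\sum x_i$. The set $\A(\l)$ consists of the roots $\e_i+\e_j$, with $k=2$, and the roots $\g_i=\frac12\l-\e_i$, with $k=3$ and value $S-x_i$. Define $w$, $v$, $b$ as in the theorem. We prove, for all $\xi$ off the walls, that
\begin{equation}\label{eightxi}
f(\l,\xi)=(1-u)\Psi(v)+u^{8-2b}P(w).
\end{equation}
The theorem is the case in which $(\cdot,\xi)$ is the height. If $S\le0$ both sides vanish, because $v$ is empty and, by \eqref{abel}, $w$ is not a ballot word.

\emph{Step 1: the word $w$ is fixed.} The vectors with word $w$ and with $|x_1|>\dots>|x_8|>0$ form an open convex cone. The only walls that meet it are $x_i=S$. The right-hand side of \eqref{eightxi} changes nowhere else, since at $x_i=-S$ the word $v$ only gains or loses an initial minus sign.

Consider a wall $x_i=S>0$, and let $v$ be taken on its negative side. The seven pairs of $\l-\g_i$ are represented by the roots $\e_i+\e_j$, and the condition $0<x_i+x_j<2S$ means $|x_j|<S$. So $f(\l-\g_i,\xi)=\<|v|,1\>$. On the positive side $v$ becomes ${+}v$ and $b$ drops by one. By Lemma \ref{Psilemma}(a), the right-hand side of \eqref{eightxi} obeys \eqref{rule}.

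It is therefore enough to check \eqref{eightxi} at one point for each $w$. If $w$ is not a ballot word, \eqref{abel} provides a point with $S<0$, and we are done. Otherwise $w$ begins with a plus sign, and we may take the corresponding coordinate to be very large.

\emph{Step 2: one coordinate is large.} Let $U$ be the convex set $x_8>3(|x_1|+\dots+|x_7|)$. For $1\le N\le4$ let $\l_N=\e_1+\dots+\e_{2N-1}+\e_8$, and now let $v$ be the word of $x_1,\dots,x_{2N-1}$. We claim that on $U$
\begin{equation}\label{large}
f(\l_N,\xi)=(1-u)\bigl(1-u^{8-2N}G(v)\bigr)+u^6P({+}v).
\end{equation}
For $N=4$ this is \eqref{eightxi} on $U$, where $b=1$, so the claim will finish the proof.

For $N=1$ both sides are $1-u$. Let $N>1$. Roots with positive last coordinate are positive on $U$, so the only walls of $\l_N$ that meet $U$ are $x_i+x_j=0$, $i<j<2N$. The right-hand side of \eqref{large} obeys \eqref{rule} there, by induction and by Lemmas \ref{Plemma}(a) and \ref{Psilemma}(b). It remains to check one point. Take $x_1,\dots,x_{2N-1}<0$, where the right-hand side is $\<8-2N,1\>$.

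For $N=2$, three of the seven pairs contain a negative root $\e_i+\e_j$, and the other four consist of roots with last coordinate $\frac12$. So $f=\<4,1\>$. For $N=3$, the last sentence of Proposition \ref{six} applies after a permutation of the coordinates. Both roots with $k=3$ are positive, so $f=\<2,1\>$. For $N=4$ the word $w$ is not a ballot word, and this case was settled in Step 1. \qed

\medskip
The roots orthogonal to $(1^8)$ are the $\e_i-\e_j$. So for weights of $E_7$ and $E_6$, the vector $\zeta$ of Section \ref{typeE} has the form $\e_i-\e_j$ and $\pm(2\e_i-\e_j-\e_l)$, respectively. Adding $M\zeta$ to $\xi$ leaves $S$ unchanged and makes two, respectively three, coordinates large. This gives the following.

\begin{Cor}\label{sub}
For a weight with symbol $[2,1]$ in $E_7$, formula \eqref{eightxi} holds with $w$ beginning with ${+}{-}$ or ${-}{+}$, and with $|v|\le6$. For such a weight $\mu$ in $E_6$, the word $w$ begins with ${+}{-}{-}$ or ${-}{+}{+}$, and $|v|\le5$. In this case $f(\mu,\xi)=(1-u)\Psi(v)$, where $v$ is formed from the five numbers $S-(\g,\xi)$, with $S=\frac12(\mu,\xi)$ and $\g$ running over the roots of $E_6$ with $(\mu,\g)=3$.
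\end{Cor}

Initial minus signs do not affect $\Psi$. In the last formula we may therefore take $v$ to be the word of those of the five numbers for which $\g$ is positive.

\subsection{Weights with symbol $[2^2]$}
Let $\l=3\om_1$ in $E_6$. The roots orthogonal to $\l$ form a system $\{\pm\e_i\pm\e_j\}$ of type $D_5$. The set $\A(\l)$ consists of the sixteen roots
$$
\g_I=\tfrac14\l+\tfrac12\sum_{i\in I}\e_i-\tfrac12\sum_{i\notin I}\e_i,\qquad I\subseteq\{1,\dots,5\},\ |I|\text{ odd},
$$
all with $k=3$. Put $y_i=(\e_i,\xi)$ and arrange that $|y_1|<y_2<\dots<y_5$. Then the values of $\g_1,\dots,\g_5$ increase, and $\g_I$ has a larger value than $\g_j$ whenever $I$ properly contains $\{j\}$.

\begin{Prop}\label{twelve}
If $\g_5$ is negative then $f(\l,\xi)=0$. Otherwise, let $d$ be the number of negative $\g_I$, and put $d'=\min\{d,4\}$ and $d''=d-d'$. Then $f(\l,\xi)$ equals
$$
\<8-d,7-d,4,1\>-u^{10-2d'}\<2,4-d'',3-d'',1\>-u^{5-2d''}\<2,5-d',4-d',1\>.
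$$
\end{Prop}
\begin{proof}
If $\g_{12345}$ is negative then so is every $\g_I$. Their sum is $4\l$, so $f=0$. Assume it is positive. Move $\xi$ in the direction $\zeta$ with $(\e_i,\zeta)=1$ and $(\l,\zeta)=-2$. This preserves the inequalities between the $y_i$, and $(\g_I,\zeta)=|I|-3$. So we cross, in order, the walls of those $\g_j$ that are positive, and no others. We end in a region where $f=0$. This proves the first claim.

On the wall of $\g_j$ the weight $\mu=\l-\g_j$ has norm $8$. There $(\g_I,\xi)=\sum_{i\in I}y_i-y_j$ and $S=\sum_{i=1}^5 y_i-2y_j$. The five roots in Corollary \ref{sub} are $\g_{12345}$, which gives the number $-y_j$, and the $\g_I$ with $I$ the complement of $\{j,l\}$, which give the numbers $y_l$, $l\neq j$. Write $f=(1-u)F$. There are three cases.

Suppose that $\g_4$ is negative. Let $r$ of the four triples in $\{1,2,3,4\}$ give positive roots, so that $d=8-r$. We cross one wall, with $v={-}{+}^r$ up to the last letter. So $F=\<2,8-d,7-d\>$.

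Suppose that $\g_4$ is positive and some triple is negative. This triple is $123$, and $d=4$. We cross two walls, each with $v={-}{+}{+}{+}$. So $F=\<4,3,2\>$, which is again $\<2,8-d,7-d\>$. In both cases $d\ge4$, and the stated formula reduces to this product because $\<4\>-u^2\<2\>=\<2\>$.

Finally, suppose that all triples are positive, and write $F=F_n$ with $n=4-d\geq0$. On the first wall $v={+}^n{-}{+}^{4-n}$. Its numbers $\tau_i$ are $4,5,6,n+3$, so $\Psi(v)=\<4,3\>+u^3\<2,n\>$. The recursion $F_n=u^2F_{n-1}+(1-u^2)\Psi(v)$, with $F_{-1}=0$, has the solution
$$
F_n=\<2n+2,4,3\>+u^3\<2,n+1,n\>.
$$
This equals $\<n+4,n+3,4\>-u^{2n+2}\<2,4,3\>-u^5\<2,n+1,n\>$, as required. Indeed, after collecting terms and dividing by $1-u^4$, the equality becomes the identity $\<n+4,n+3\>=\<2n+4,3\>+u^3\<n+1,n\>$.
\end{proof}

\section{Defect data}\label{defects}

All coefficients are now known, and it remains to compare them with Table \ref{table}. The order of the entries in a bracket is immaterial. Any term of a cut-off expression can be removed by lowering one of its entries to $0$.

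\subsection{Normal weights}\label{normal}
A positive root has defect $0$ and a negative root has defect $1$. For the weights of Proposition \ref{two}(b), all roots of $\A(\l)$ are relevant, and the first cut-off entry $\eta$ is the sum of $k-1$ over all pairs. The defects are $\eta-a$ and $0$. If $f\neq0$, no pair has two negative roots, so $\eta-a=\mathcal D^-_\l$.

In Proposition \ref{classical} the defects are $d_1,\dots,d_N$. Let $\|\cdot\|$ be the sum of the absolute values of the coordinates. Roots have $\|\b\|\le2$, so at least $N$ roots are needed to write $\l$. Every perfect matching of the entries of $x$ gives an expression with $N$ roots. The remaining roots $\b\in\A(\l)$ have $\|\l-\b\|\ge2N-1$ and are not relevant. So $\mathcal D^-_\l$ is the number of pairs of entries with negative sum, which is $d_1+\dots+d_N$ if $f\neq0$.

Next let $\l$ be a weight of norm $6$ in $E_7$, in the coordinates of Proposition \ref{six}. The root $\th$ of Section \ref{typeE} is orthogonal to $\l$, so by our normalization it is $\e_7-\e_8$ or $\e_7+\e_8$. The two roots with $k=3$ lie in $E_7$ only in the second case. Hence the first case is the symbol $[1^3]$, and the second is the symbol $[2]$.

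For $[1^3]$ the coordinate $z$ is large, so $f=K$ and the defects are $d_2+6-m$, $d_1$, $d_3$. Here $\l$ is not a sum of two roots, since these would have $k=3$. All $27$ roots with $k=2$ are relevant, since $\l-\b$ has norm $4$. If $K\ne0$ then $x_4+x_5>0$, and the values $S-x_i+y$ are positive by \eqref{normalize}. So exactly $d_1+d_2+d_3+6-m$ of the $27$ roots are negative.

\subsection{Weights with symbol $[2]$ in type $E$}\label{symbol2}
Write $K=\<A,B,1\>$ with $A\ge B$, taking $A=B=0$ if $K=0$. Let $\epsilon=2$ if $z<S$ and $\epsilon=0$ otherwise. Proposition \ref{six} becomes
$$
f=\<B+\epsilon,1\>-u^{A+\epsilon}\<B,1\>.
$$
In $E_8$ we have $A\le9$ and $B\le5$. In $E_7$ the coordinate $y$ is large, so $m=0$, $A\le5$ and $B\le3$. In $E_6$ we have $\th=\e_7+\e_8$, and $\th'=\frac12(\pm1,\dots,\pm1,1,1)$ with three minus signs. Up to bounded terms, $y=\frac32M$ and the $x_i$ are $-\frac12M$ and $\frac12M$, three times each. So $m=0$, $d_1\ge2$ and $d_2\ge1$, which gives $A\le3$ and $B\le2$. These are the bounds required by Table \ref{table}.

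\subsection{Weights with symbol $[2,1]$ in type $E$}\label{symbol21}
We write $f=(1-u)F$ and omit the entry $1$ from every bracket of the cut-off expression.

We first shorten the sum \eqref{Psi}. Let $v$ be a final segment of a word of length $L$ and final height $h$, and let $b$ plus signs precede $v$. Then $2k=L-2b+h$, and $\tau_i$ is $L-2b-2$ plus the level of the $i$-th plus sign of $v$. Let $h'\le h$ have the parity of $h$, and suppose that the part of the path belonging to $v$, including its starting point, visits a height at most $h'+1$. Then $v$ has plus signs of each of the levels $h'+2,h'+4,\dots,h$. Discard the last plus sign of each of these levels. There remain $\kappa$ plus signs in $v$, where $2\kappa=L-2b+h'$, and the discarded $\tau_i$ are $2\kappa,2\kappa+2,\dots,2k-2$. Since $u^{2j+2}+(1-u^2)u^{2j}=u^{2j}$, we get
\begin{equation}\label{short}
\Psi(v)=1-u^{2\kappa}-(1-u^2)\sum_{j=1}^\kappa u^{\sigma_j},
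\end{equation}
where $\sigma_1,\dots,\sigma_\kappa$ are the retained $\tau_i$, in their original order.

The level rises by at most one from each plus sign to the next. After a discarded sign the path never returns below its level, so the next letter, if any, is a plus sign one level higher, and it is retained. Therefore \emph{the level rises by at most two from each retained plus sign to the next}.

\subsubsection{The word $w$ is not a ballot word}
Here $F=\Psi(v)$. We apply \eqref{short} to the word $v$ by itself, so that $L=|v|$ and no letters precede $v$. Take $\kappa=\min\{k,3\}$ in types $E_7$ and $E_8$, and $\kappa=\min\{k,2\}$ in type $E_6$. This is allowed. Indeed, if $\kappa<k$ then $h'=2\kappa-|v|\ge-1$, unless $|v|=8$. In that case $h'=-2$, and $v=w$ visits the height $-1$.

If $\kappa=0$ then $F=0$. Otherwise, summing a geometric series in \eqref{short} gives
\begin{equation}\label{nonballot}
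F=\<2\kappa,\sigma_1\>-\sum_{j=2}^\kappa u^{\sigma_j}\<2,\ \sigma_1+2(j-1)-\sigma_j\>.
\end{equation}
We have $\sigma_1\le|v|$ and $\sigma_{j+1}\le\sigma_j+2$, so the entries $\sigma_1+2(j-1)-\sigma_j$ are non-negative. If $\sigma_1=\tau_i$ and $\sigma_j=\tau_{i'}$, then $i'-i\ge j-1$, so this entry is at most $n_i-n_{i'}\le|v|-1$.

In $E_8$ we have $|v|\le8$, and all the bounds of Table \ref{table} follow. In $E_7$ we have $\tau_1\le|v|-1\le5$, while discarded values are at least $6$. So $\sigma_1\le5$, $\sigma_2\le7$, $\sigma_3\le9$, and the bounds hold again. In $E_6$ we have $|v|\le5$, and the bounds hold unless $\sigma_2>\sigma_1$. In that case we exchange $\sigma_1$ and $\sigma_2$ in \eqref{nonballot}, which gives $F=\<4,\sigma_2\>-u^{\sigma_1}\<2,\sigma_2+2-\sigma_1\>$. The bounds then hold because $\sigma_1\le5$ and $\sigma_2\le\sigma_1+2$.

\subsubsection{The word $w$ is a ballot word}
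This occurs only in $E_7$ and $E_8$. We apply \eqref{short} to $v$ as a final segment of $w$, with $h'=0$ and $\kappa=4-b$. To see that this is allowed, let $c$ letters precede $v$. For $c=0$ the path of $v$ starts at height $0$. For $c>0$, if all heights $h_p$ with $p\ge c$ were at least $2$, then \eqref{abel} would give $2S\ge2r_c>2S$.

The levels of the plus signs of $w$ are those of its minus signs together with $1,2,\dots,h$. Hence the four plus signs of $w$ that are not discarded have as levels the entries of $P(w)$. In order, these levels are $1,p,q,r$, with
$$
1\le p\le3,\qquad 1\le q\le p+2,\qquad 1\le r\le q+2 .
$$
By \eqref{eightxi} and \eqref{short},
$$
F=1-u^{8-2b}-u^{6-2b}(1-u^2)\sum_a u^a+u^{8-2b}\<p,q,r\>,
$$
where $a$ runs over the last $4-b$ of the numbers $1,p,q,r$.

If $b=0$ then $r_1<S$, and \eqref{abel} shows that the path reaches height $3$. Odd levels are never discarded, so one of $p,q,r$ equals $3$. In this case we rotate $(p,q,r)$ cyclically so that $p=3$. This preserves the inequalities above.

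Substituting $\<p,q,r\>=\<q,r\>-u^p\<q,r\>$ for $b\ge2$, and $\<p,q,r\>=\<p,r\>-u^q\<p,r\>$ for $b\le1$, we obtain
$$
\begin{array}{ll}
b=4:&F=\<q,r\>-u^p\<q,r\>,\\
b=3:&F=\<q+2,r\>-u^{p+2}\<q,r\>,\\
b=2:&F=\<q+2,r+2\>-u^{p+4}\<q,r\>,\\
b=1:&F=\<p+4,r+4\>-u^{q+6}\<p,r\>-u^{q+4}\<2,p+r+2-q\>,\\
b=0:&F=\<7,r+6\>-u^{q+8}\<3,r\>-u^{q+6}\<2,r+5-q\>.
\end{array}
$$
The inequalities on $p,q,r$ show that all entries are positive and within the bounds for $E_8$. In $E_7$ the word $w$ begins with ${+}{-}{+}$, and its first letter lies outside $v$. So $b\ge1$, $p=1$, $q\le3$ and $r\le5$, and the entries are within the bounds for $E_7$.

\subsection{Proof of Theorem \ref{main}}
Choose an automorphism of $R$ that takes $\l$ to the representative used above, and let $\xi$ be the image of a generic dominant vector. The normal weights are treated in Section \ref{normal}. The non-normal weights of type $D$ are covered by Proposition \ref{typeD}, with defects $\tilde d$, $\partial$, and the numbers $d_j$ of $x^\sharp$ and $x^\flat$. The symbols $[2]$, $[2,1]$ and $[2^2]$ in type $E$ are covered by Section \ref{symbol2}, Section \ref{symbol21} and Proposition \ref{twelve}. This exhausts Table \ref{table}. \qed

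\end{document}
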